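\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{teo}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathbb U}
\newcommand{\tps}{\mathsf{TPS}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\dcl}{dcl}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

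\title{Noetherianity of belles paires}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model Theory, Noetherianity, Belles paires, Pseudospace}
\subjclass{03C45}

\begin{abstract}
  Martin-Pizarro and Ziegler proved that the theory of proper pairs of
  algebraically closed fields is Noetherian. We extend this to belles
  paires, and to towers of any finite height, of every Noetherian theory
  without the finite cover property in which specialisations satisfy a
  generic form of going-down. This covers algebraically closed fields,
  differentially closed fields of characteristic $0$ and compact complex
  spaces. We also show that the statement is false if going-down is
  omitted. The counterexample yields a countable $\omega$-stable
  equational theory which is not Noetherian, which answers a question of
  the same authors.
\end{abstract}

\maketitle

\section{Introduction}

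Let $T$ be a first-order theory. A family $\FF$ of partitioned formulae,
closed under finite conjunctions, is \emph{Noetherian} if no model of $T$
has an infinite strictly descending chain of sets defined by instances of
members of $\FF$. The theory itself is \emph{Noetherian} if there is such
a family for which every formula $\phi(x;y)$ is, modulo $T$, a Boolean
combination of members with the same partition. This notion is due to
Hoffmann and Kowalski \cite{HK23} and to Martin-Pizarro and Ziegler
\cite{MPZ24}.

The main theorem of \cite{MPZ24} states that the theory of proper pairs
of algebraically closed fields is Noetherian with respect to the
\emph{tame} formulae of \cite{MPZ20}. In characteristic $0$ this had been
obtained earlier from the Kolchin topology \cite{Gu16,MPZ20}. The proof
in \cite{MPZ24} uses Gr\"obner bases and the completeness of projective
space.

Pairs of algebraically closed fields are the basic example of Poizat's
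\emph{belles paires} \cite{Po83}. If $T$ does not have the finite cover
property (nfcp), the theory $T_P$ of its belles paires inherits
stability, superstability and $\omega$-stability from $T$. It is thus
natural to ask whether it inherits Noetherianity. We show that it does
under one further hypothesis, \emph{generic going-down} (Definition
\ref{D:gd}), which for fields is a consequence of generic flatness, and
that it does not in general.

\begin{teo}\textup{(}Theorem \ref{T:pairs}, Corollary \ref{C:towers} and
  Theorem \ref{T:counter}\textup{)}
  \begin{enumerate}[(1)]
  \item Let $T$ be a complete nfcp theory which is Noetherian with
    generic going-down. Then so is $T_P$. Moreover, for every $n$ the
    theory of beautiful towers $P_0\succ P_1\succ\dots\succ P_n$ of
    models of $T$ is Noetherian.
  \item There is a countable complete Noetherian nfcp theory whose theory
    of belles paires is not Noetherian, with respect to any family of
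    formulae.
  \end{enumerate}
\end{teo}

Part (1) holds in languages of any size. It applies to chains of
algebraically closed fields of any finite length and any characteristic
(see \cite{DKN} for their model theory), to differentially closed fields
of characteristic $0$ with commuting derivations, and to compact complex
spaces. For pairs of algebraically closed fields our Noetherian family
contains the tame formulae, so the theorem of \cite{MPZ24} is a special
case. Part (2) also answers negatively the question in \cite[Remark
2.23]{MPZ24} whether countable totally transcendental equational theories
must be Noetherian. We do not claim that going-down is necessary for the
Noetherianity of a particular theory $T_P$.

Three ideas are borrowed. We test Noetherianity on types, as in
\cite{MPZ24}. We describe types in a pair by Morley sequences over the
predicate, following Ben Yaacov \cite{BY04}. Finally, our counterexample
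is a variant of the free pseudospace \cite{BaP00}, and the use of
exceptional points on its lines goes back to Hrushovski and Srour
\cite{HS89} (see also \cite{MPZ21}).

Section \ref{S:gd} introduces going-down and verifies it in the examples.
Section \ref{S:belles} translates between pairs and indiscernible
sequences, and part (1) is proved in Section \ref{S:pairs}. The
counterexample is constructed in Section \ref{S:tps}, and part (2) is
proved in Section \ref{S:counter}.

\section{Noetherianity and going-down}\label{S:gd}

Unless stated otherwise, theories are complete, and we work in a
sufficiently saturated and homogeneous model $\UU$. Recall that
$\phi(x;y)$ is an \emph{equation} if there is no sequence
$(a_i,b_i)_{i<\omega}$ such that $\phi(a_j,b_i)$ holds for all $i<j$ and
fails for all $i=j$. A theory is \emph{equational} if every partitioned
formula is a Boolean combination of equations.

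\begin{fact}\label{F:min}(\cite[Section 2]{MPZ24})
  A family $\FF$ closed under finite conjunctions is Noetherian if and
  only if every type $p$ over a model contains a formula which implies
  all instances of $\FF$ in $p$. In that case the members of $\FF$ are
  equations, and the finite unions of instances are the closed sets of a
  Noetherian topology. Noetherian theories are totally transcendental.
\end{fact}

\begin{fact}\label{F:srour}(\cite[Section 3]{MPZ21})
  In a stable theory, let $\phi(x;y)$ be an equation and let $a,a'$ have
  the same strong type over $c$. If $a\ind_c b$ and $\phi(a,b)$ holds,
  then $\phi(a',b)$ holds.
\end{fact}

We will also need that the choice of parameters does not matter.

\begin{lemma}\label{L:param}
  If $\FF$ is Noetherian and every definable set in $\UU$ is a Boolean
  combination of instances of $\FF$, then $T$ is Noetherian.
\end{lemma}

\begin{proof}
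  The family $\FF'$ of formulae all of whose instances define closed sets
  is Noetherian. If $Y\ne\emptyset$ is definable over $b$, then so is its
  closure $\overline Y$, by invariance, and $\overline Y\setminus Y$ has a
  strictly smaller closure. By induction, every $\theta(x,b)$ is a
  Boolean combination of closed sets $\phi_i(x,b)$. Some $\eta(y)$ in
  $\tp(b)$ implies that the $\phi_i(x,y)$ are closed and that
  $\theta(x,y)$ is the same Boolean combination of them. The formulae
  $\eta$ and $\eta\land\phi_i$ lie in $\FF'$, and finitely many such
  $\eta$ cover all tuples $b$.
\end{proof}

A \emph{basis} of $T$ is a set $\FF$ of (unpartitioned) formulae, closed
under finite conjunctions and substitution of variables, such that every
formula is equivalent to a Boolean combination of members of $\FF$ in the
same variables. We regard $\FF$ as a family of partitioned formulae by
allowing all partitions. For possibly infinite tuples, write $a\to a'$ if
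every formula of $\FF$ which is true of $a$ is true of $a'$.

\begin{definition}\label{D:gd}
  A basis $\FF$ has \emph{generic going-down} if for all finite tuples
  $a,c$ there is a formula $\theta(x,z)$ in $\tp(a,c)$ with the following
  property. Whenever $(a',c')$ satisfies $\theta$ and $b,b'$ are finite
  tuples with $(c,b)\to(c',b')$, there is some $a^*\equiv_c a$ with
  \[(a^*,c,b)\to(a',c',b').\]
  We call $\theta$ a \emph{lifting formula} for $a$ over $c$. The theory
  $T$ is \emph{Noetherian with generic going-down} if it has a Noetherian
  basis with generic going-down.
\end{definition}

\begin{lemma}\label{L:free}
  Suppose that $T$ is stable and $\FF$ consists of equations. Then in
  Definition \ref{D:gd} we may allow $b,b'$ to be infinite, and require
  that $a^*\ind_c b$.
\end{lemma}

\begin{proof}
  The conditions on $a^*$ form a partial type, so infinite tuples are
  handled by compactness. Given $a^*$, choose $a^{**}\ind_c b$ with the
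  same strong type over $c$. Then $(a^{**},c,b)\to(a^*,c,b)$ by Fact
  \ref{F:srour}.
\end{proof}

\begin{prop}\label{P:gd_noether}
  In a totally transcendental theory, a basis which consists of equations
  and has generic going-down is Noetherian.
\end{prop}

\begin{proof}
  Given a finite tuple $a$ and a model $M$, choose a finite $c$ in $M$
  such that $\tp(a/c)$ is stationary and $a\ind_cM$. Let $\theta$ be a
  lifting formula for $a$ over $c$, and let $a'$ satisfy $\theta(x,c)$.
  Lemma \ref{L:free}, applied to $(c,M)\to(c,M)$, gives $a^*\equiv_ca$
  with $a^*\ind_cM$ and $(a^*,M)\to(a',M)$. By stationarity
  $a^*\equiv_Ma$. So $\theta(x,c)$ implies every instance of the basis in
  $\tp(a/M)$, and Fact \ref{F:min} applies.
\end{proof}

\begin{prop}\label{P:examples}
  The nfcp theories $\mathrm{ACF}_p$ ($p$ prime or $0$),
  $\mathrm{DCF}_{0,m}$ and $\mathrm{CCM}$ are Noetherian with generic
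  going-down.
\end{prop}

\begin{proof}
  For the fields, take as basis the finite systems of (differential)
  polynomial equations. It is Noetherian by the theorems of Hilbert and
  of Ritt and Raudenbush. Let $A\subset B$ be the (differential) algebras
  generated over the prime field by $c$ and by $(a,c)$. There is a
  non-zero $h$ in $B$ such that $B_h$ is flat over $A$. For
  $\mathrm{ACF}_p$ this is generic freeness. For $\mathrm{DCF}_{0,m}$,
  Tressl's structure theorem \cite{Tr02} states that $B$, localised at
  one non-zero element, is a polynomial ring (possibly in infinitely many
  variables) over a finitely generated $A$-algebra. We apply generic
  freeness to that algebra.

  Let $\theta$ define the set of points in the locus of $(a,c)$ at which
  $h\neq0$. Given $a',c',b,b'$ as in Definition \ref{D:gd}, let $C$ be
  generated by $(c,b)$. The two specialisations induce a homomorphism
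  from $D=B_h\otimes_AC$ to $\UU$. Choose a minimal prime $\mathfrak p$ of
  $D$ inside its kernel. In the differential case $\mathfrak p$ is a
  differential ideal, as the characteristic is $0$. Minimal primes
  consist of zero divisors and $D$ is flat over the domain $C$, so
  $\mathfrak p\cap C=0$. Hence $\mathfrak p$ induces a minimal prime of
  $D\otimes_AF$, where $F$ is the fraction field of $A$. This ring is
  free over the domain $B_h\otimes_AF$, so $\mathfrak p\cap B=0$ as well.
  Embed $D/\mathfrak p$ into $\UU$ over $C$ and let $a^*$ be the image of
  $a$. By quantifier elimination, $a^*$ is as required.

  For the many-sorted theory $\mathrm{CCM}$ of compact complex spaces,
  the analytic relations form a Noetherian basis \cite[Section 2]{Mo04}.
  Let $V$, $W$ and $U$ be the loci of $(a,c)$, $c$ and $(c,b)$. Let
  $\theta$ define a non-empty Zariski open $V^0\subset V$ on which the
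  projection is a submersion into the smooth part of $W$. Locally,
  $V^0\times_WU$ is the product of $U$ with a polydisc of dimension
  $d=\dim V-\dim W$. An irreducible component of $V\times_WU$ containing
  $(a',c',b')$ meets this open set, so it projects onto $U$ with generic
  fibres of dimension $d$. It therefore has a generic point of the form
  $(a^*,c,b)$. The locus of $(a^*,c)$ has dimension at least $d+\dim W$,
  so it is $V$.
\end{proof}

\section{Belles paires and Morley sequences}\label{S:belles}

Let $T$ be an nfcp theory in a language $\LL$. A \emph{belle paire} is a
pair $P\prec M$ of models such that $P$ is $|T|^+$-saturated and $M$
realises every type over $P\cup A$, for $A\subset M$ finite. Their common
theory is $T_P$.

\begin{fact}\label{F:poizat}(\cite{Po83,BPV03})
  The theory $T_P$ is complete and nfcp. Its sufficiently saturated
  models are belles paires, and realise every $\LL$-type over $P\cup A$
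  for $A$ small. If $T$ is countable and $\omega$-stable, so is $T_P$.
\end{fact}

Applying the last assertion to countable reducts, we see that $T_P$ is
totally transcendental whenever $T$ is.

The theory $T_n$ of \emph{beautiful towers} has predicates
$P_1,\dots,P_n$ and says that each $(P_{i-1},P_i)$ is a model of $T_P$,
where $P_0$ is the universe. Thus $T_1=T_P$. In what follows $\tp$, $\dcl$
and $\Cb$ refer to $T^{\mathrm{eq}}$. Call a small definably closed set
$A$ \emph{special} if it contains $\Cb(A/P_i)$ for every $i$.

\begin{fact}\label{F:special}(\cite{Po83,BP88})
  An $\LL$-elementary bijection between special subsets of sufficiently
  saturated models of $T_n$ which respects the predicates is elementary.
\end{fact}

Indeed, such maps form a back-and-forth system. One extends the map from
$A$ to a special $B\supset A$ by copying $B\cap P_i$ into the $i$-th
predicate for $i=n,\dots,0$, each time independently from the next
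smaller predicate over what has already been copied.

\begin{notation}
  For a tuple $a$ in a sufficiently saturated model of $T_P$, let
  $a^\omega=(a_i)_{i<\omega}$ be a Morley sequence of $\tp(a/P)$ in an
  elementary $\LL$-extension.
\end{notation}

The next lemma is the stable first-order case of the description of types
in \cite[Section 1]{BY04}.

\begin{lemma}\label{L:morley}\mbox{}
  \begin{enumerate}[(a)]
  \item For every $\LL$-formula $\phi(x_0,\dots,x_r,y)$ there is a
    formula $\phi^P(x,y)$, consisting of quantifiers over $P$ followed by
    an $\LL$-formula, such that $\phi^P(a,c)$ holds if and only if
    $\phi(a_0,\dots,a_r,c)$ does. Here $P$ may be any model of $T$, the
    tuple $c$ lies in $P$, and $a$ lies in any elementary extension.
  \item The assignment $a\mapsto a^\omega$ induces a bijection between
    the types of $T_P$ and the $\LL$-types of indiscernible sequences,
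    for tuples of any small length.
  \item Every formula of $T_P$ is equivalent to some $\phi^P(x)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) By stability there is a formula $\delta$ such that for each $a$
  there is some $e$ in $P$ for which $\phi(x_0,\dots,x_{r-1},a,y)$ and
  $\delta(x_0,\dots,x_{r-1},y,e)$ agree on $P$. For any such $e$, the
  statement $\phi(a_0,\dots,a_r,c)$ is equivalent to
  $\delta(a_0,\dots,a_{r-1},c,e)$. Conclude by induction on $r$.

  (b) The map is well defined by (a). The type of $a^\omega$ determines
  that of $(a,\Cb(a/P))$, so the map is injective by Fact
  \ref{F:special}. Every indiscernible sequence is a Morley sequence over
  some small model. Embed this model into $P$ and realise the non-forking
  extension to $P$ of the corresponding type. This gives surjectivity.

  (c) The formulae $\phi^P$ are closed under Boolean combinations and
  separate types.
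\end{proof}

\begin{lemma}\label{L:basis}
  If $\FF$ is a basis of $T$, then $\FF^P=\{\phi^P(x)\mid
  \phi(x_0,\dots,x_r)\in\FF\}$ is a basis of $T_P$. If
  $\phi(x_0,\dots,x_r;y_0,\dots,y_r)$ is an equation, then so is the
  formula $\phi^P(x;y)$ saying that $\phi$ holds of $(x,y)^\omega$.
\end{lemma}

\begin{proof}
  The operation $\phi\mapsto\phi^P$ commutes with Boolean combinations,
  and a Morley sequence of a tuple restricts to Morley sequences of its
  subtuples. This gives the first assertion. If $(a_i,b_i)_{i<\omega}$
  witnesses that $\phi^P$ is not an equation, take a Morley sequence over
  $P$ of this whole countable tuple. The resulting sequence
  $(a_i^\omega,b_i^\omega)_{i<\omega}$ witnesses that $\phi$ is not an
  equation.
\end{proof}

\begin{remark}\label{R:tame}
  For algebraically closed fields, $\FF^P$ contains up to equivalence
  every tame formula $\exists\zeta\in P^s\,(\zeta\ne0\land
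  \bigwedge_jq_j(x,\zeta)=0)$, where the $q_j$ are homogeneous in
  $\zeta$. Indeed, let $r$ be the number of monomials in $\zeta$ which
  occur, and let $\phi$ say that the $q_j(x_i,\zeta)$ with $i\le r$ have a
  common non-trivial zero. This condition is Zariski closed, and the tame
  formula implies $\phi^P$. Conversely, by indiscernibility and linear
  algebra, any $r+1$ terms of $a^\omega$ give polynomials
  $q_j(a_i,\zeta)$ with the same linear span. Their zero set is therefore
  defined over $P$, and has a non-trivial point in $P$ if it has one at
  all.
\end{remark}

\section{Noetherianity of pairs and towers}\label{S:pairs}

In this section $T$ is nfcp and $\FF$ is a Noetherian basis with generic
going-down. The main point is that two lifting formulae suffice to lift
an entire indiscernible sequence.

\begin{prop}\label{P:lift}
  Let $(a_i,c_i)_{i<\omega}$ be an indiscernible sequence of finite
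  tuples. Its type contains a formula $\theta$ with the following
  property. Suppose that $(c_i,b_i)_i$ and $(a'_i,c'_i,b'_i)_i$ are
  indiscernible, that $(a'_i,c'_i)_i$ satisfies $\theta$, and that
  $(c_i,b_i)_i\to(c'_i,b'_i)_i$. Then there is an indiscernible sequence
  $(a''_i,c''_i,b''_i)_i\to(a'_i,c'_i,b'_i)_i$ such that
  \[(a''_i,c''_i)_i\equiv(a_i,c_i)_i\quad\text{and}\quad
    (c''_i,b''_i)_i\equiv(c_i,b_i)_i.\]
\end{prop}

\begin{proof}
  Let $\mathfrak p$ and $\mathfrak q$ be the global average types of
  $(a_i,c_i)_i$ and of $(c_i)_i$. As $T$ is totally transcendental, there
  is an $n$ such that $\Cb(\mathfrak p)$ is definable over
  $d=(a_{<n},c_{<n})$ and $\Cb(\mathfrak q)$ is definable over $c_{<n}$.
  The terms of index at least $n$ form Morley sequences of $\mathfrak p$
  and of $\mathfrak q$ over $d$. Let $\theta$ be the conjunction of a
  lifting formula $\theta_0$ for $a_{<n}$ over $c_{<n}$ and a lifting
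  formula $\theta_1$ for $a_n$ over $(d,c_n)$.

  Write $s=(c_i,b_i)_i$ and $s'=(c'_i,b'_i)_i$. By Lemma \ref{L:free}
  applied to $\theta_0$, there is some $a^*_{<n}\equiv_{c_{<n}}a_{<n}$,
  independent from $s$ over $c_{<n}$, with
  $(a^*_{<n},s)\to(a'_{<n},s')$. Put $d^*=(a^*_{<n},c_{<n})$. Then
  $(c_i)_{i\ge n}$ is a Morley sequence of $\mathfrak q$ over $d^*$. Since
  $\mathfrak q$ is invariant over $c_{<n}$, we have
  $(d^*,c_i)\equiv(d,c_n)$ for all $i\ge n$.

  By indiscernibility, $(a'_i,a'_{<n},c'_{<n},c'_i)$ satisfies $\theta_1$
  for every $i\geq n$. So Lemma \ref{L:free} allows us to choose
  $a^*_n,a^*_{n+1},\dots$ successively such that
  \[(a^*_i,d^*,c_i)\equiv(a_n,d,c_n),\qquad
    a^*_i\ind_{d^*c_i}a^*_{<i}\,s,\qquad
    (a^*_{\le i},s)\to(a'_{\le i},s').\]
  By transitivity, $a^*_{<i}$ is independent from $s$ over $d^*c_{<i}$.
  Hence $c_i$, and then also $(a^*_i,c_i)$, is independent from
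  $a^*_{<i}c_{<i}$ over $d^*$. As $\tp(a_n,c_n/d)$ is stationary, it
  follows that $(a^*_i,c_i)_{i<\omega}\equiv(a_i,c_i)_{i<\omega}$.

  Thus $(a^*_i,c_i,b_i)_i$ has all the required properties except
  possibly indiscernibility. These properties form a partial type, which
  is realised by every infinite subsequence because the three given
  sequences are indiscernible. Ramsey's theorem and compactness give an
  indiscernible realisation.
\end{proof}

\begin{theorem}\label{T:pairs}
  The basis $\FF^P$ of the nfcp theory $T_P$ is Noetherian and has
  generic going-down.
\end{theorem}

\begin{proof}
  By definition, $a\to a'$ holds for $\FF^P$ if and only if
  $a^\omega\to(a')^\omega$ holds for $\FF$. Given $a,c$ in the pair, apply
  Proposition \ref{P:lift} to $(a,c)^\omega$. We claim that $\theta^P$ is
  a lifting formula. Let $(a',c')$ satisfy $\theta^P$ and let
  $(c,b)\to(c',b')$. We may assume that $(a,c)^\omega$ and $(c,b)^\omega$
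  extend the same sequence $c^\omega$. By Lemma \ref{L:morley}(b), the
  sequence provided by the proposition comes from a tuple
  $(a'',c'',b'')\to(a',c',b')$ of the pair, where $(a'',c'')$ and
  $(c'',b'')$ have the same $T_P$-types as $(a,c)$ and $(c,b)$. An
  automorphism taking $(c'',b'')$ to $(c,b)$ takes $a''$ to the required
  $a^*$.

  Now $T_P$ is totally transcendental and $\FF^P$ consists of equations,
  by Lemma \ref{L:basis}. So $\FF^P$ is Noetherian by Proposition
  \ref{P:gd_noether}.
\end{proof}

The theorem can be iterated. Put $T^{(0)}=T$ and
$T^{(n+1)}=(T^{(n)})_P$, with the corresponding Noetherian bases
$\FF^{(n)}$. The models of $T^{(n)}$ are cubes of $2^n$ models rather than
chains, so towers need a further argument.

\begin{cor}\label{C:towers}
  The theory $T_n$ is Noetherian for every $n$.
\end{cor}

\begin{proof}
  Call an array indexed by $\omega^n$ \emph{symmetric} if its $\LL$-type
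  is invariant under $\mathrm{Sym}(\omega)^n$. Applying $a\mapsto
  a^\omega$ repeatedly assigns a symmetric array to each tuple in
  $T^{(n)}$, and the array determines the type of the tuple. For $\phi$
  in $\FF$, the condition that $\phi$ holds of given entries of the array
  belongs to $\FF^{(n)}$. Every symmetric array arises in this way, up to
  type. Indeed, viewed as an array of sequences indexed by
  $\omega^{n-1}$, it comes by induction from a sequence in $T^{(n-1)}$.
  This sequence is indiscernible by symmetry in the remaining direction,
  so Lemma \ref{L:morley}(b) applies.

  For a tuple $a$ in a sufficiently saturated model of $T_n$, put
  $a^{[0]}=a$ and let $a^{[i]}$ be a Morley sequence of
  $\tp(a^{[i-1]}/P_i)$ starting with $a^{[i-1]}$. By induction and
  stationarity, $a^{[i]}$ is symmetric, even over $P_i$. Let $\FF_n$
  consist of the conditions on $a$ saying that some $\phi$ in $\FF$ holds
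  of given entries of $a^{[n]}$. They are definable in $T_n$, by Lemma
  \ref{L:morley}(a) applied successively to $P_n,\dots,P_1$.

  The canonical base $e_i=\Cb(a^{[i-1]}/P_i)$ is definable over
  $a^{[i]}$. Hence the set $A=\dcl(a,e_1,\dots,e_n)$ is special, with
  $A\cap P_i=\dcl(e_i,\dots,e_n)$, and its $\LL$-type is determined by
  that of $a^{[n]}$. By Fact \ref{F:special}, the family $\FF_n$
  separates types, so it is a basis.

  An infinite strictly descending chain of instances of $\FF_n$ gives
  formulae $\phi_i$ and a countable tuple $(a_i,b_i)_i$ such that
  $\phi_i(a_j,b_i)$ holds for $i<j$ and fails for $i=j$. The array of
  this tuple also comes from a tuple in $T^{(n)}$, on which the
  corresponding formulae of $\FF^{(n)}$ show the same pattern. This
  contradicts the Noetherianity of $\FF^{(n)}$.
\end{proof}

\begin{cor}\label{C:fields}
  For every $n$, the theory of chains $K_0\supsetneq
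  K_1\supsetneq\dots\supsetneq K_n$ of algebraically closed fields is
  Noetherian. So are the theories of beautiful towers of models of
  $\mathrm{DCF}_{0,m}$ and of $\mathrm{CCM}$.
\end{cor}

\begin{proof}
  Proper pairs of algebraically closed fields of characteristic $p$ are
  models of $(\mathrm{ACF}_p)_P$ \cite{Po83}, so Proposition
  \ref{P:examples} and Corollary \ref{C:towers} apply. The characteristic
  need not be fixed. By compactness, the formulae $\delta$ in the proof
  of Lemma \ref{L:morley}, and hence the family $\FF_n$, can be chosen
  independently of $p$. This family also contains the sentences $p=0$, so
  it separates the types of the incomplete theory.
\end{proof}

\section{A twisted pseudospace}\label{S:tps}

We now construct the counterexample. Its lines will be parametrised by a
set $Z$, and each line will lie in planes of every sort $k\geq1$. Inside
a plane of sort $k$, the point of the line with parameter $c_k$ is
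displaced by a monomial of degree $k$. Coordinates are only defined up to
polynomials of degree less than $k$, so this cannot be seen from $k$
values at a time. For this reason the displacements with $k$ large will
be harmless for any fixed number of variables. In the pair, a single
point will detect all of them.

A \emph{label structure} consists of the following sorts.
\begin{itemize}
\item A set $Z$ with distinct constants $c_1,c_2,\dots$. Let $G$ be the
  group freely generated by the elements of $Z$ subject to $z^2=1$. Let
  $\chi_k\colon G\to\mathbb F_2$ count the occurrences of $c_k$.
\item An algebraically closed field $K$ of characteristic $2$. Let $H_k$
  be the additive group of polynomials over $K$ of degree less than $k$.
\item For each $k\ge1$, a non-empty set $W_k$ of \emph{frames} with a
  free action of $G\times H_k$, written $gw$ and $w+p$.
\item For each $k\geq1$, the quotient $L_k$ of $W_k\times K^2$ by the
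  identifications $[w,\alpha,\beta]=[w+p,\alpha,\beta+p(\alpha)]$ for $p$
  in $H_k$, with the free $G$-action
  \[g[w,\alpha,\beta]=[gw,\alpha,\beta+\chi_k(g)\alpha^k].\]
\end{itemize}
The actions of $G$ are given in the language by those of $Z$. We call
$w+H_k$ the \emph{sheet} of $[w,\alpha,\beta]$, and $(\alpha,\beta)$ its
\emph{coordinates} in the frame $w$. Write $l\sim l'$ if $l$ and $l'$
have the same sheet. A \emph{transversal} $\Omega$ consists of one frame
from each $G\times H_k$-orbit, for all $k$. Every element of $L_k$ then
has a unique \emph{normal form} $g[w,\alpha,\beta]$ with $w$ in $\Omega$.
An isomorphism of label structures can be prescribed by any bijection of
the sets $Z$ respecting the constants, any isomorphism of the fields and
any sort-preserving bijection of transversals.

Put $L_0=Z$. We add a sort of \emph{points} and, for each $k\ge0$, a sort
$B_k$ of \emph{blocks}. Blocks in $B_0$ are \emph{lines}, the others are
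\emph{planes}. Each $b$ in $B_k$ comes with an injection $l\mapsto b(l)$
from $L_k$ to the points. Each plane $t$ in $B_k$ also comes with lines
$t_l$, for $l$ in $L_k$, such that
\[t_l(z)=t(zl)\quad\text{for all }z\in Z.\]
The relations $b(l)<b$ and $t_l<t$ define a partial order. In both cases
$l$ is unique, and is called the \emph{label} of the incidence. Two
elements are \emph{connected} if they are joined by a finite sequence of
incidences. Let $\Gamma$ be the incidence graph of lines and planes, and
call its components \emph{clusters}. Let $\Delta$ be the bipartite graph
joining each point to the clusters of the blocks through it.

\begin{definition}
  Such a structure is a \emph{geometry} if the following hold.
  \begin{enumerate}[({A}1)]
  \item The graph $\Gamma$ is a forest.
  \item The blocks of a given cluster through a given point form a
    subtree.
  \item The graph $\Delta$ is a forest.
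  \end{enumerate}
\end{definition}

\begin{lemma}\label{L:geom}\mbox{}
  \begin{enumerate}[(a)]
  \item The incidence graph of the points and lines of a plane is a
    forest.
  \item In a geometry, if two distinct points lie on a common block, then
    there is a least such block.
  \item Geometries form an elementary class.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A cycle in (a) would give a non-empty reduced word of $G$ fixing an
  element of $L_k$. In (b), the blocks through both points form a subtree
  of one cluster, by the axioms. By (a), no plane is adjacent to two
  lines of this subtree. So it consists of a single plane, or of a line
  and planes above it.

  For (c), conditions (A1) and (A2) are clearly axiom schemes. We claim
  that in their presence (A3) is equivalent to the following scheme.
  \begin{quote}
    Let $x_i$, for $i\in\mathbb Z/n\mathbb Z$ and $n\geq2$, be distinct
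    points, and let $S_i$ be a walk in $\Gamma$ from a block through
    $x_i$ to a block through $x_{i+1}$. Then the end of $S_{i-1}$ is
    joined to the start of $S_i$ by a walk all of whose planes occur in
    some $S_j$.
  \end{quote}
  For fixed sorts of the vertices this is first-order, and it excludes
  cycles in $\Delta$. Conversely, by (A3) all $S_i$ lie in one cluster.
  Let $Q_i$ be the geodesic from the end of $S_{i-1}$ to the start of
  $S_i$. All its blocks pass through $x_i$. Together, the $S_i$ and $Q_i$
  form a closed walk in a tree, which uses each edge an even number of
  times. Suppose that a plane $t$ lies on some $Q_i$ but on no $S_j$.
  Each $Q_i$ through $t$ then uses two lines of $t$ through $x_i$, and
  each such line is used in this way for at least two indices $i$. This
  yields a cycle of points and lines in $t$, contradicting (a).
\end{proof}

A \emph{path} is a sequence $v_0,\dots,v_n$ of points and blocks which
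goes alternately up and down in the order, starting in either direction.
Its \emph{shape} is its sequence of sorts. It is \emph{reduced} if, for
$0<i<n$, we have $v_{i-1}\ne v_{i+1}$ and:
\begin{itemize}
\item if $v_i$ is a point, then $v_{i-1}$ and $v_{i+1}$ lie in different
  clusters;
\item if $v_i$ is a plane, there is no line $m$ with $v_{i-1},v_{i+1}\le
  m$.
\end{itemize}

\begin{lemma}\label{L:unique}
  In a geometry, a reduced path is the only path of its shape between its
  endpoints.
\end{lemma}

\begin{proof}
  The points of the path cut it into segments of blocks, which are
  geodesics in $\Gamma$. If a segment with several blocks is adjacent to
  the point $x$, then it starts on that side with a plane, followed by a
  line not through $x$. By (A2), only this first block passes through
  $x$. It follows that the points on the two sides of any segment are
  distinct. So the points and clusters of the path form a geodesic in
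  $\Delta$, and any path of the same shape with the same endpoints has
  the same points and clusters.

  Each side of a segment determines a subtree of its cluster: the blocks
  through the adjacent point, or the endpoint of the path if there is no
  such point. A segment with several blocks is the shortest walk between
  these two subtrees, so it is unique. A segment with one block is either
  an endpoint or the least block through two points.
\end{proof}

Let $\widehat A$ denote the downward closure of a set $A$ of points and
blocks. We say that $b$ is \emph{free} over $A$ in each of the following
cases.
\begin{enumerate}[(i)]
\item It is a point connected to no element of $A$.
\item It is a block through a point $u\in\widehat A$, and its cluster
  does not meet $A$.
\item It is a plane above a line $u\in\widehat A$, and is not in $A$.
\end{enumerate}
We call $u$ the \emph{gate} of $b$. Freeness depends only on $\widehat
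A$. A \emph{construction} is a well-ordered sequence each of whose terms
is free over the preceding ones.

\begin{lemma}\label{L:constr}
  Let $A$ be a construction in a geometry.
  \begin{enumerate}[(a)]
  \item If the block $b$ is free over $A$ with gate $u$, then $\widehat
    b\cap\widehat A=\widehat u$.
  \item If $a$ is connected to an element of $A$, there is a reduced path
    from an element of $A$ to $a$ such that the vertices reached by upward
    steps continue the construction, each with its predecessor as gate.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\Delta(A)$ consist of the points of $\widehat A$ and the clusters
  meeting $A$. We prove (a) by induction, together with the following
  statements, for every cluster $C$ meeting $A$.
  \begin{enumerate}[(1)]
  \item The set $\widehat A\cap C$ is a subtree.
  \item Every point of $\widehat A$ adjacent to $C$ lies on a block of
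    $\widehat A\cap C$.
  \item The set $\Delta(A)$ contains all geodesics of $\Delta$ between
    its elements.
  \end{enumerate}
  Limit stages and steps of kind (i) are clear. In case (ii), the gate is
  the only point of $\widehat A$ adjacent to the cluster of $b$, by (3).
  In case (iii), the gate is the only line of $b$ in $\widehat A$, by
  (1), and a point of $\widehat A$ on $b$ lies on the gate by (1), (2)
  and (A2). This gives (a). In both cases, (3) shows that the new points
  are adjacent to no other cluster meeting $A$. So (1)--(3) persist.

  For (b), we may assume $a\notin\widehat A$, since otherwise a path of
  length at most one will do. Follow the geodesic in $\Delta$ from
  $\Delta(A)$ to $a$, or to its cluster. Each cluster $C$ on it contains
  an entry subtree and an exit subtree. The entry subtree consists of the
  blocks through the preceding point, or is $\widehat A\cap C$ if there
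  is none. The exit subtree consists of the blocks through the following
  point, or is $\{a\}$ if there is none. Take the shortest walk between
  them if they are disjoint, and their least common block otherwise.
  Together with the points of the geodesic, this gives a reduced path
  which starts with an upward step from some $u$ in $\widehat A$, and
  whose upward steps are free. If $u\notin A$, prepend a block of $A$
  above $u$. The path remains reduced.
\end{proof}

Every construction in a geometry $M$ therefore extends to one whose
downward closure in $M$ contains all points and blocks of $M$. We call
this a construction \emph{of} $M$. It remains a construction in every
elementary extension.

For uncountable $\kappa$, a geometry of size $\kappa$ is
\emph{$\kappa$-rich} if each of the following sets has size $\kappa$:
\begin{itemize}
\item the sets $Z$ and $K$, the set of orbits in each $W_k$, and the set
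  of connected components;
\item for each point $x$ and each label $l$, the set of clusters
  containing a block $b$ with $b(l)=x$;
\item for each line $m$ and each $l\in L_k$ with $k\geq1$, the set of
  planes $t$ with $t_l=m$.
\end{itemize}
Rich geometries exist. Start with a suitable label structure and
repeatedly adjoin an isolated point, or a block with prescribed gate and
label, all of whose other points and lines are new. These operations
preserve (A1)--(A3). Let $\tps$ be the theory of an $\aleph_1$-rich
geometry.

\begin{prop}\label{P:rich}
  Every isomorphism $\sigma$ between the label structures of two
  $\kappa$-rich geometries extends to an isomorphism of the geometries.
  We may prescribe that it map one construction of length less than
  $\kappa$ to another, provided that at each step the sorts agree and the
  gates and labels correspond. The $\kappa$-rich geometry is a saturated
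  model of $\tps$, and $\tps$ is nfcp.
\end{prop}

\begin{proof}
  By Lemma \ref{L:constr}(a), the assignments $b(l)\mapsto b'(\sigma l)$
  and $t_l\mapsto t'_{\sigma l}$ define, step by step, an isomorphism
  between the downward closures of corresponding constructions. By
  richness, every further step on one side can be copied on the other. A
  back-and-forth of length $\kappa$, using Lemma \ref{L:constr}(b), gives
  the first two assertions.

  Being connected, lying in the same cluster and lying in the same orbit
  are disjunctions of formulae. So, by compactness, every model of $\tps$
  of size at most $\kappa$ has a $\kappa$-rich elementary extension. In
  particular the unique $\kappa$-rich geometry $\UU$ is a model. Any type
  over $M\prec\UU$ with $|M|<\kappa$ is realised in a $\kappa$-rich
  $\UU'\succ\UU$. The two label structures are isomorphic over that of
  $M$. Using a construction of $M$, we get an isomorphism from $\UU'$ to
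  $\UU$ over $M$. Hence $\UU$ is saturated.

  An ultraproduct of infinite sets of size at most $\aleph_1$ by a
  regular ultrafilter on an infinite cardinal $\lambda$ has size
  $2^\lambda$. Applying this to sets of witnesses for richness, we see
  that every such ultrapower of the $\aleph_1$-rich geometry is
  $2^\lambda$-rich, hence $\lambda^+$-saturated. A countable theory which
  has a model all of whose regular ultrapowers are saturated to this
  degree is nfcp, by Keisler's theorem (\cite{Ke67}, see also
  \cite[Chapter VI]{Sh90}).
\end{proof}

Every block is definable from two of its points, by Lemma
\ref{L:geom}(b). Hence every label, field element and frame is definable
from points. We may therefore regard $\tps$ as a one-sorted theory of
points, in which the other sorts are imaginary.

\section{A Noetherian theory whose pairs are not Noetherian}
\label{S:counter}

Fix a model $M$ of $\tps$ inside a $\kappa$-rich $\UU\succ M$ with
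$\kappa>|M|$, and a transversal $\Omega$ of $\UU$ extending one of $M$.
Let $\LL_0$ be the language with the sorts of points, blocks and labels
$L_k$ ($k\geq0$), the constants $c_k$, the maps $zl$, $b(l)$ and $t_l$,
and the relation $\sim$. We call a formula \emph{positive} if it is a
positive existential $\LL_0$-formula. Such formulae are preserved by
$\LL_0$-endomorphisms.

A \emph{system} for a tuple of points $a=(a_1,\dots,a_N)$ is a sequence
of $N$ paths. The $i$-th path ends at $a_i$, and starts at a parameter
from $M$, or starts at a vertex of an earlier path, or consists of $a_i$
alone. The \emph{shape} of the system records the shapes of the paths and
where they start. By Lemma \ref{L:constr}, every $a$ has a \emph{free}
system: its paths are reduced, and its isolated points and upward steps
continue a construction of $M$.

Suppose that $f$ maps $Z$ to $Z$, $K$ to $K$ and $\Omega$ to frames of
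the same sorts, and is the identity on the elements of $M$. Then $f$
induces an endomorphism of $G$. On normal forms put
\[f(g[w,\alpha,\beta])=f(g)[f(w),f(\alpha),f(\beta)].\]
This map fixes the labels in $M$, preserves $\sim$, and satisfies
$f(zl)=f(z)f(l)$.

\begin{lemma}\label{L:endo}
  Let $v$ be a free system, and let $v'$ be a system of the same shape
  whose labels are the images under $f$ of those of $v$. Then $f$ extends
  to an $\LL_0$-endomorphism of $\UU$ which fixes $M$, maps $v$ to $v'$
  and moves every plane outside $M\cup v$.
\end{lemma}

\begin{proof}
  Continue a construction of $M$ by the free steps of $v$, and then to a
  construction of $\UU$. We define $f$ along it. For a block $b$ with
  gate $u$ and label $l$, the image $f(b)$ may be any block of the same
  sort above $f(u)$ with label $f(l)$. An isolated point may be sent
  anywhere. Then put $f(b(l'))=f(b)(f(l'))$ and, for planes,
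  $f(b_{l'})=f(b)_{f(l')}$. This is consistent by Lemma
  \ref{L:constr}(a). For the terms in $M$ and $v$ make the prescribed
  choices. For each remaining plane there are infinitely many choices, so
  we can move it.
\end{proof}

We now describe the Noetherian family. A \emph{pattern} consists of the
following data.
\begin{itemize}
\item A shape of a system.
\item A partition into \emph{classes} of the labels of the system which
  are not in $Z$, together with finitely many parameters in the sorts
  $L_k$ with $k\geq1$. Each class has a single sort $L_k$ and a
  distinguished member $l_0$.
\item For each member $l$ of a class of sort $L_k$, a word $g_l$ whose
  letters are the constant $c_k$ or new variables of sort $Z$. The word
  $g_{l_0}$ is empty.
\end{itemize}
Let $u$ be the tuple of variables for the vertices, labels and letters.
Let $\psi(x,u)$ be the positive formula saying that $u$ gives a system of
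this shape for $x$, and that $g_ll\sim l_0$ in each class.

Failure to be reduced is a disjunction of positive formulae. By Lemma
\ref{L:unique} and compactness, for each shape of path there is a
positive formula, false on reduced paths, whose negation implies that
every subpath is the only one of its shape between its endpoints. Let
$\delta(u)$ be the positive formula saying that one of the paths
satisfies the corresponding formula, or that some word $g_l$ has two
equal consecutive letters, or that a variable letter in a class of sort
$L_k$ equals $c_k$. As $G$ acts freely on sheets, we obtain:
\begin{equation}\label{E:unique}
  \text{if $\psi(a,u)\land\neg\delta(u)$ holds, then $u$ is the only
  solution of $\psi(a,\cdot)$.}\tag{$\star$}
\end{equation}

Given a solution of $\psi$, choose for each class a frame in the sheet of
$l_0$, and list the coordinates of all the elements $g_ll$. This gives a
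\emph{coordinate tuple} in some $K^{2d}$. The coordinate tuples of $u$
form one orbit under the product $H$ of the groups $H_k$, with one factor
for each class. For a Zariski closed $V\subset K^{2d}$, given by
polynomials whose coefficients are parameters, consider the formula
\[\Phi_V(x)=\exists u\,\bigl(\psi(x,u)\land(\delta(u)\lor
  \text{``all coordinate tuples of $u$ lie in $V$''})\bigr).\]
Replacing $V$ by $\bigcap_{h\in H}hV$, we may assume in any instance that
$V$ is $H$-invariant. Let $\FF$ consist of the finite conjunctions of
positive formulae and formulae $\Phi_V$, where $x$ is a tuple of point
variables.

\begin{prop}\label{P:tps_dcc}
  The family $\FF$ is Noetherian.
\end{prop}

\begin{proof}
  We use Fact \ref{F:min}. Let $v$ be a free system for the $N$-tuple
  $a$, and write its labels outside $Z$ in normal form. Let $\zeta$ list
  the elements of $Z\setminus M$ which occur as labels or as letters of
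  these normal forms. Let $\bar w$ list the frames outside $M$, and
  $\gamma$ the field elements, which occur in them. Choose $k_0\ge2N$
  such that all planes of $v$ have sort at most $k_0$.

  Let $\theta(x)$ say that there are $\zeta',\bar w',\gamma'$ such that:
  \begin{itemize}
  \item no entry of $\zeta'$ is among $c_1,\dots,c_{k_0}$;
  \item the tuple $\gamma'$ lies in the locus of $\gamma$ over $K(M)$;
  \item there is a system $v'$ for $x$ of the same shape as $v$, whose
    labels are obtained by substituting $\zeta',\bar w',\gamma'$ for
    $\zeta,\bar w,\gamma$.
  \end{itemize}
  This formula belongs to $\tp(a/M)$. Let $a'$ satisfy it. Put
  $Z_0=Z(M)\cup\zeta$ and $R=K(M)[\gamma]$. Lemma \ref{L:endo} gives an
  endomorphism $f$ over $M$ with $f(a)=a'$ and $f(\zeta)=\zeta'$, whose
  underlying map on $K$ restricts to a $K(M)$-algebra homomorphism on
  $R$. So $a'$ satisfies all positive formulae in $\tp(a/M)$.

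  Suppose that $a$ satisfies an instance of $\Phi_V$ over $M$, with
  witness $u$. We show that $f(u)$ is a witness for $a'$. Clearly
  $\psi(a',f(u))$ holds, so we may assume that $\delta(f(u))$ fails. Then
  $\delta(u)$ fails too, and the coordinate tuples of $u$ lie in $V$.

  Apply Lemma \ref{L:endo} once more, with $v'=v$, to maps which retract
  $Z$ onto $Z_0$ and $K$ onto $R$, and which fix $\Omega$. The resulting
  endomorphism fixes $M$ and $a$, hence also $u$, by \eqref{E:unique}. So
  all planes of $u$ lie in $M\cup v$, its letters lie in $Z_0$, and the
  normal forms of its labels have letters in $Z_0$ and field elements in
  $R$.

  Fix a class of sort $L_k$. Its elements $g_ll$ have normal forms
  $g[w,\alpha_l,\beta_l]$ with the same $g$ and $w$, where $g$ is a word
  in $Z_0$ and $\alpha_l,\beta_l\in R$. Their coordinates in the frame
  $gw$, and those of their images in the frame $f(g)f(w)$, are
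  \[\bigl(\alpha_l,\ \beta_l+\chi_k(g)\alpha_l^k\bigr)\quad\text{and}\quad
    \bigl(f(\alpha_l),\ f(\beta_l)+\chi_k(f(g))f(\alpha_l)^k\bigr).\]

  \medskip\noindent\textbf{Claim.} Either $\chi_k(f(g))=\chi_k(g)$, or the
  class has at most $k$ members.

  \medskip\noindent\emph{Proof of Claim.} If $k\le k_0$, equality holds
  because $c_k$ occurs neither in $\zeta$ nor in $\zeta'$. If some member
  $l$ of the class lies in $M$, then $g=g_lh$ with $h$ a word in $Z(M)$.
  As $\delta$ fails for both $u$ and $f(u)$, we have
  $\chi_k(f(g_l))=\chi_k(g_l)$, and equality holds again.

  In the remaining case $k>k_0$, so all planes of sort $k$ in $u$ lie in
  $M$. Each member of the class is outside $M$, so it labels a step
  between such a plane and a vertex outside $M$. Every subpath is
  definable over its endpoints, so on each path the vertices in $M$ form
  an interval. Hence there are at most $2N\le k$ such steps, which proves
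  the claim.

  \medskip
  If the class has at most $k$ members, some polynomial in $H_k$ agrees
  with the $k$-th power map at all the $f(\alpha_l)$. So in either case,
  after changing the frame if necessary, the coordinates of the images
  are the images under $f|_R$ of the original coordinates. Doing this for
  every class, we find a coordinate tuple of $f(u)$ which is a
  specialisation over $K(M)$ of one of $u$. It lies in $V$, and by
  invariance so do all the others. Thus $a'$ satisfies $\Phi_V$.
\end{proof}

\begin{prop}\label{P:tps_sep}
  Two tuples of points $a,a'$ which satisfy the same instances of $\FF$
  over $M$ have the same type over $M$.
\end{prop}

\begin{proof}
  We build a pattern from a free system $v$ for $a$. Put two labels in
  the same class if their sheets lie in the same $G$-orbit. If the orbit
  of a class of sort $L_k$ contains the sheet of a frame $w$ in $M$, add
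  to the class parameters $[w,\alpha_i,0]$, for distinct
  $\alpha_1,\dots,\alpha_k$ in $K(M)$. Choose the distinguished members
  arbitrarily. Let $g_l$ be the reduced word with $g_ll\sim l_0$, with
  its letters other than $c_k$ replaced by variables. We obtain a
  solution $u$ of $\psi(a,\cdot)\land\neg\delta$.

  By \eqref{E:unique}, the tuple $a$ satisfies $\exists u\,\psi$ but not
  $\exists u\,(\psi\land\delta)$. The same then holds for $a'$, so
  $\psi(a',\cdot)$ has a unique solution $u'$, and $\delta(u')$ fails. By
  uniqueness, $u$ and $u'$ satisfy the same positive formulae over $M$.
  This has three consequences.
  \begin{itemize}
  \item The system $v'$ in $u'$ is free.
  \item The entries of $u$ and $u'$ in $Z$ satisfy the same equalities
    over $M$.
  \item Distinct classes of $u'$ lie in distinct orbits, and such an
    orbit meets $M$ exactly when the corresponding one for $u$ does.
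  \end{itemize}

  The formulae $\Phi_V$ show that the coordinate tuples of $u$ and $u'$
  lie in the same $H$-invariant closed sets over $K(M)$. Choose the
  frames for $u$ and $u'$ generically in their sheets. The locus over
  $K(M)$ of each resulting coordinate tuple is then the smallest
  invariant closed set over $K(M)$ containing it. So the two loci
  coincide, and an automorphism of $K$ over $K(M)$ maps one tuple to the
  other.

  Extend it to an automorphism $\sigma$ of the label structure over that
  of $M$ which maps the entries of $u$ in $Z$ to those of $u'$, and which
  matches the chosen frames of the classes whose orbits do not meet $M$.
  Then $\sigma$ also matches the chosen frames of the other classes. For
  the words $g_l$ are matched, and a frame of the sheet is determined by
  the coordinates of the $k$ elements $g_ll$ with $l$ an added parameter.
  Hence $\sigma$ maps the labels of $v$ to those of $v'$. By Proposition
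  \ref{P:rich}, it extends to an automorphism of $\UU$ over $M$ mapping
  $v$ to $v'$.
\end{proof}

\begin{theorem}\label{T:counter}
  The countable nfcp theory $\tps$ is Noetherian, but $\tps_P$ is not.
\end{theorem}

\begin{proof}
  By Proposition \ref{P:tps_sep} and compactness, every definable set of
  tuples of points is a Boolean combination of instances of $\FF$. So
  $\tps$ is Noetherian by Proposition \ref{P:tps_dcc} and Lemma
  \ref{L:param}.

  Suppose that $\tps_P$ is Noetherian with respect to some family, and
  work in a sufficiently saturated and homogeneous pair. Its set of
  points then carries a Noetherian topology, invariant under
  automorphisms, in which all definable sets are constructible. For a
  line $m$, let $C(m)$ be the smallest closed set containing $m(z)$ for
  all but finitely many $z$ in $Z(P)$.

  All lines not connected to $P$ have the same type over $P$: apply
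  Proposition \ref{P:rich} to a construction of $P$ followed by $m(c_1)$
  and $m$. By Lemma \ref{L:morley}, they are conjugate in the pair. As
  $C(m)$ contains all but finitely many of the points $m(c_k)$, there is
  a single $k$ such that
  \[m(c_k)\in C(m)\quad\text{for every line $m$ not connected to $P$.}\]

  Choose a plane $t$ of sort $k$ which is not connected to $P$. For
  $\varepsilon$ in $\mathbb F_2$, consider the non-empty definable set
  \[D_\varepsilon=\bigl\{\,t([w,\alpha,\varepsilon\alpha^k])\bigm|
    w\in W_k(P),\ \alpha\in K\setminus K(P)\,\bigr\}.\]
  A common point of $D_0$ and $D_1$ would give $\alpha^k=p(\alpha)$ with
  $p$ in $H_k(P)$. This is impossible, since $\alpha$ is transcendental
  over $K(P)$. So the two sets are disjoint.

  Let $x=t([w,\alpha,(\varepsilon+1)\alpha^k])$ be a point of
  $D_{\varepsilon+1}$. Put $l=[c_kw,\alpha,\varepsilon\alpha^k]$ and
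  $m=t_l$. This line is not connected to $P$. We have $m(c_k)=x$, whereas
  \[m(z)=t([zc_kw,\alpha,\varepsilon\alpha^k])\in D_\varepsilon
    \quad\text{for all }z\ne c_k\text{ in }Z(P).\]
  Thus $x\in C(m)\subset\overline{D_\varepsilon}$. It follows that $D_0$
  and $D_1$ have the same closure. Each of them, being constructible,
  contains a dense open subset of this closure. This contradicts their
  disjointness.
\end{proof}

\begin{cor}
  There is a countable complete $\omega$-stable equational theory which
  is not Noetherian.
\end{cor}

\begin{proof}
  The theory $\tps_P$ is $\omega$-stable by Facts \ref{F:min} and
  \ref{F:poizat}. By Lemma \ref{L:morley}, each of its formulae has the
  form $\phi^P(x;y)$. As $\tps$ is Noetherian,
  $\phi(x_0,\dots,x_r;y_0,\dots,y_r)$ is a Boolean combination of
  equations. By Lemma \ref{L:basis}, so is $\phi^P$.
\end{proof}

\end{document}
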